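\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\sss{{\mathcal S}}
\newcommand\T{{\mathcal T}}
\newcommand\M{{\mathcal M}}
\newcommand\bp{{\mathfrak X}}
\newcommand\cc{{\mathrm c}}
\newcommand\kac{\ka_{\mathrm c}}
\newcommand\kar{\ka_{\mathrm r}}
\newcommand\dd{\,d}

\begin{document}
\title{Kernels with the same random tree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Riordan showed that the Poisson branching processes
of two finite-type kernels have the same family tree, in distribution,
if and only if the kernels have a common coarsening.
We deduce this theorem from two applications of one elementary fact:
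Poisson processes with distinct intensities have linearly independent laws.
The proof needs no induction on the generations and no limiting argument.

The same method applies to all integrable kernels. This removes the
bounded-degree assumption from a theorem of Hladk\'y, Hng and Limbach,
and shows that any two kernels with a common refinement
have a common coarsening.
\end{abstract}

\section{Introduction}

In their work on inhomogeneous random graphs, Bollob\'as, Janson and
Riordan~\cite{BJR} attached to a kernel $\ka$ both a sparse random graph
and a multi-type branching process $\bp_\ka$. Near a typical vertex,
the graph looks like the family tree of $\bp_\ka$ with the types erased.
Bollob\'as and Riordan~\cite[Theorem 4.2]{BR} determined when two kernels
with finitely many types give the same random tree: this happens precisely
when they can be turned into the same kernel by merging types.
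Our purpose is to give a short proof of this theorem.

The original proof assigns to each type a sequence of iterated degree
measures, and shows by induction on $k$ that the distribution of the $k$th
of these can be recovered from the first $k$ generations of the tree.
The inductive step conditions the root to have degree $N$, lets $N\to\infty$,
applies the law of large numbers to the subtrees at the root, and removes
the types in decreasing order of expected degree. A stabilization
argument then produces the merged kernel.

Later work approached the question through fractional isomorphism.
Greb\'{\i}k and Rocha~\cite{GR}, extending results of Dvo\v{r}\'ak~\cite{Dv}
and of Dell, Grohe and Rattan~\cite{DGR} for graphs, proved that two bounded
kernels have the same tree densities if and only if they have isomorphic
canonical quotients. Since the law of the random tree determines these
densities, this gives a second route to the theorem.
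Hladk\'y, Hng and Limbach~\cite{HHL} proved that two kernels with bounded
degrees give the same random tree if and only if they are fractionally
isomorphic. Both~\cite{GR} and~\cite{HHL} construct a space of iterated
degree measures, and use the Stone--Weierstrass theorem to separate
distributions on it by means of trees.

Here we treat all generations at once. The subtrees hanging from a particle
of type $x$ form a Poisson process on the space of trees, and we take
its intensity $\nu(x)$ to be the merged type of $x$. The point is that the
law of the whole tree and the intensities $\nu(x)$ themselves are linear
combinations of the same Poisson laws. These laws are linearly independent,
and comparing coefficients finishes the proof.
This is done in Section~\ref{sec_fin}, which is all that is needed for the
theorem of Bollob\'as and Riordan. In Section~\ref{sec_gen} we replace sums
by integrals to cover every integrable kernel; as far as we know, the case
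of unbounded degrees is new.

The facts about Poisson processes that we use are classical, although we
include their proofs. Lemma~\ref{l_ind} is an instance of Dedekind's
independence of characters, and the use of linear independence to identify
a mixture is standard; see Yakowitz and Spragins~\cite{YS}.
Lemma~\ref{l_cox} says that a Cox process determines the law of its directing
measure; see Last and Penrose~\cite[Chapter 13]{LP}. Its one-dimensional case
is used in~\cite{BR} to handle the first generation. Also from~\cite{BR}
come the plan of recovering a canonical kernel from the tree, and the idea
of treating the distribution of the root and that of the offspring alike.
What we add is the choice of merged types that makes the induction unnecessary.

Let us fix the definitions, which are those of~\cite[Section 4]{BR}.
A {\em kernel} on a probability space $(\sss,\mu)$ is a symmetric integrable
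function $\ka:\sss\times\sss\to[0,\infty)$. For a {\em type} $x\in\sss$,
define the measure $\mu_x$ by $d\mu_x(y)=\ka(x,y)\dd\mu(y)$.
After changing $\ka$ on a null set, we may and shall assume that every
$\mu_x$ is finite. The process $\bp_\ka$ starts from one particle, whose type
has law $\mu$. Each particle of type $x$ independently has children whose
types form a Poisson process with intensity $\mu_x$.

Let $\T$ be the set of isomorphism classes of locally finite rooted trees.
Its $\sigma$-field is generated by the events that the first $t$ generations
form a given finite tree. We list these countably many events as
$E_1,E_2,\ldots$. Together with $\emptyset$ they form a $\pi$-system containing
$\T$, so a finite measure on $\T$ is determined by its values on them.
We write $\pi_\ka$ for the law on $\T$ of the family tree of $\bp_\ka$.

Write $\tau_*\alpha$ for the image of a measure $\alpha$ under a map $\tau$.
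If $\ka'$ is a kernel on $(\sss',\mu')$, then $\ka$ {\em refines} $\ka'$,
written $\ka\prec\ka'$, if there is a measurable map $\tau:\sss\to\sss'$ with
\begin{equation}\label{ref}
 \tau_*\mu=\mu' \qquad\hbox{and}\qquad
 \tau_*\mu_x=\mu'_{\tau(x)} \quad\hbox{for $\mu$-almost every $x$.}
\end{equation}
We then call $\ka'$ a {\em coarsening} of $\ka$.
Finally, $\ka$ is of {\em finite type} if $\sss$ is finite. (A step function
on $[0,1]^2$ refines a kernel on a finite set, and $\prec$ is transitive,
so step functions need no separate treatment.)

\section{Finite-type kernels}\label{sec_fin}

Here is the theorem of Bollob\'as and Riordan.

\begin{theorem}\label{th_fin}
Two finite-type kernels $\ka_1$ and $\ka_2$ satisfy $\pi_{\ka_1}=\pi_{\ka_2}$
if and only if $\ka_1\prec\kac$ and $\ka_2\prec\kac$ for some kernel $\kac$.
Moreover, $\kac$ may be taken to be of finite type.
\end{theorem}

The `if' part is straightforward, and holds for arbitrary kernels.
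Given $\tau$ as in~\eqref{ref}, replace each type $x$ in $\bp_\ka$ by $\tau(x)$.
The new type of the root has law $\mu'$. The new types of the children of a
particle of old type $x$ form a Poisson process with intensity
$\mu'_{\tau(x)}$, which depends only on the new type of that particle.
(As each $\mu_x$ is absolutely continuous with respect to $\mu$, the
exceptional types in~\eqref{ref} almost surely never occur.)
The relabelled process is thus a copy of $\bp_{\ka'}$, so
\begin{equation}\label{easy}
 \ka\prec\ka' \quad\Longrightarrow\quad \pi_\ka=\pi_{\ka'}.
\end{equation}

For the converse we split a tree into its {\em branches}, the subtrees
rooted at the children of the root. Given a finite measure $u$ on $\T$,
let $P_u$ be the law of the tree whose branches form a Poisson process
with intensity $u$. In other words, the number of branches is Poisson with
mean $u(\T)$, and the branches are independent, each with law $u/u(\T)$.

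Let $\ka$ be any kernel, let $Q_x$ be the law of the family tree of a
particle of type $x$, and set
\[
 \nu(x)=\int_\sss Q_y \dd\mu_x(y),
\]
a finite measure on $\T$. A particle of type $x$ has a Poisson number of
children, with mean $\mu_x(\sss)$. Their types are independent with law
$\mu_x/\mu_x(\sss)$, so their family trees are independent with law
$\nu(x)/\mu_x(\sss)$. This says that $Q_x=P_{\nu(x)}$. Hence
\begin{equation}\label{two}
 \pi_\ka=\int_\sss P_{\nu(y)}\dd\mu(y)
 \qquad\hbox{and}\qquad
 \nu(x)=\int_\sss P_{\nu(y)}\dd\mu_x(y).
\end{equation}
We shall apply the following lemma to each of these two identities.

\begin{lemma}\label{l_ind}
If $u_1,\ldots,u_r$ are distinct finite measures on $\T$, then
$P_{u_1},\ldots,P_{u_r}$ are linearly independent.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{th_fin}]
By~\eqref{easy}, only the `only if' part remains.
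Suppose that $\pi_{\ka_1}=\pi_{\ka_2}$, where $\ka_i$ is a kernel
on the finite space $(\sss_i,\mu_i)$. Types of measure zero affect neither
$\pi_{\ka_i}$ nor $\prec$, so we delete them.
Let $\nu_i$ be the map $\nu$ associated to $\ka_i$, and let
$\sss_\cc=\nu_1(\sss_1)\cup\nu_2(\sss_2)$, a finite set of measures on $\T$.
Collecting equal terms in~\eqref{two}, for $i=1,2$ and $x\in\sss_i$ we have
\[
 \pi_{\ka_i}=\sum_{v\in\sss_\cc}\mu_i\bigl(\nu_i^{-1}(v)\bigr)P_v
 \qquad\hbox{and}\qquad
 \nu_i(x)=\sum_{v\in\sss_\cc}\mu_{i,x}\bigl(\nu_i^{-1}(v)\bigr)P_v.
\]
By Lemma~\ref{l_ind}, in each identity the left-hand side determines
the coefficients.

The first identity therefore shows that $\mu_i(\nu_i^{-1}(v))$ is the same
for $i=1$ and $i=2$. Call this number $\mu_\cc(v)$; it is positive, since
$v$ is a value of $\nu_1$ or $\nu_2$. The second shows that
$\mu_{i,x}(\nu_i^{-1}(v))$ depends on $i$ and $x$ only through $\nu_i(x)$,
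so we may write it as $\kac(\nu_i(x),v)\mu_\cc(v)$.
These two statements are exactly~\eqref{ref} with $\tau=\nu_i$.
Finally, $\kac$ is symmetric, because
\[
 \mu_\cc(u)\kac(u,v)\mu_\cc(v)
 =\sum_{x\in\nu_1^{-1}(u)}\ \sum_{y\in\nu_1^{-1}(v)}\mu_1(x)\ka_1(x,y)\mu_1(y).
\]
Thus $\kac$ is a kernel on $(\sss_\cc,\mu_\cc)$ refined by both $\ka_1$ and $\ka_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_ind}]
Let $V$ be the real vector space spanned by the indicator functions
of the events $E_j$. For $g\in V$, write $u(g)=\int g\dd u$.
Conditioning on the number $d$ of branches gives
\begin{equation}\label{pgf}
 \int_\T\ \prod_{B\ \mathrm{a\ branch\ of}\ T}\bigl(1+g(B)\bigr)\dd P_u(T)
 = e^{-u(\T)}\sum_{d\ge0}\frac{\bigl(u(\T)+u(g)\bigr)^d}{d!}=e^{u(g)},
\end{equation}
the integral converging absolutely since $g$ is bounded.

For $i\ne j$, the condition $u_i(g)=u_j(g)$ defines a proper subspace of $V$.
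Finitely many proper subspaces cannot cover $V$, so we may choose $g$
such that the numbers $z_i=e^{u_i(g)}$ are distinct.
If $\sum_i c_iP_{u_i}=0$, then~\eqref{pgf} with $kg$ in place of $g$ gives
$\sum_i c_iz_i^k=0$ for $k=0,1,\ldots,r-1$.
The Vandermonde matrix $(z_i^k)$ is invertible, so every $c_i$ is zero.
\end{proof}

\section{General kernels}\label{sec_gen}

Neither the finiteness of the type space nor any bound on the kernel is
really needed.

\begin{theorem}\label{th_gen}
Two kernels $\ka_1$ and $\ka_2$, on arbitrary probability spaces, satisfy
$\pi_{\ka_1}=\pi_{\ka_2}$ if and only if $\ka_1\prec\kac$ and $\ka_2\prec\kac$
for some kernel $\kac$.
\end{theorem}

Let $\M$ be the set of finite measures on $\T$, with the $\sigma$-field generated
by the maps $u\mapsto u(E_j)$. By the $\pi$--$\lambda$ theorem,
$u\mapsto u(E)$ is then measurable for every event $E$.
The map $u\mapsto P_u$ is measurable, since $P_u$ is the image of
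$e^{-u(\T)}\sum_d u^{\otimes d}/d!$ under the operation of attaching a list
of trees to a new root. The map $\nu:\sss\to\M$ is measurable by
Tonelli's theorem. For a finite measure $\alpha$ on $\M$, set
\[
 \Phi(\alpha)=\int_\M P_u\dd\alpha(u).
\]
In this notation,~\eqref{two} becomes
\begin{equation}\label{twoPhi}
 \pi_\ka=\Phi(\nu_*\mu) \qquad\hbox{and}\qquad \nu(x)=\Phi(\nu_*\mu_x).
\end{equation}
The role of linear independence is played by the next lemma.

\begin{lemma}\label{l_cox}
If $\alpha$ and $\beta$ are finite measures on $\M$ with
$\Phi(\alpha)=\Phi(\beta)$, then $\alpha=\beta$.
\end{lemma}

\begin{proof}
Fix $k$, and let $g=-\sum_{j=1}^k s_j1_{E_j}$ with $0<s_j<1/k$,
so that $0\le 1+g\le 1$. Integrating~\eqref{pgf} over $u$, we obtain
\[
 \int_\M e^{-\sum_j s_ju(E_j)}\dd\alpha(u)=\int_\M e^{-\sum_j s_ju(E_j)}\dd\beta(u).
\]
Both sides are analytic functions of $(s_1,\ldots,s_k)\in(0,\infty)^k$, so they
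agree on all of this set. A finite measure on $[0,\infty)^k$ is determined by its
Laplace transform, so $\alpha$ and $\beta$ have the same image under
$u\mapsto(u(E_1),\ldots,u(E_k))$. As $k$ is arbitrary, $\alpha=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_gen}]
By~\eqref{easy}, we need only construct $\kac$ when $\pi_{\ka_1}=\pi_{\ka_2}$.
Define $\nu_1$ and $\nu_2$ as before. By Lemma~\ref{l_cox} and the first identity
in~\eqref{twoPhi}, the measures $(\nu_1)_*\mu_1$ and $(\nu_2)_*\mu_2$ are equal.
Call this measure $\mu_\cc$.

The image of $\ka_1\dd(\mu_1\times\mu_1)$ under $\nu_1\times\nu_1$ is finite,
symmetric, and absolutely continuous with respect to $\mu_\cc\times\mu_\cc$.
Let $\kac$ be a symmetric version of its density, so $\kac$ is a kernel
on $(\M,\mu_\cc)$. For measurable $A\subset\M$ and any $j$,
the definition of $\kac$ and~\eqref{two} give
\begin{align*}
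 \int_A\Phi(\mu_{\cc,u})(E_j)\dd\mu_\cc(u)
 &=\int_A\int_\M P_v(E_j)\,\kac(u,v)\dd\mu_\cc(v)\dd\mu_\cc(u)\\
 &=\int_{\nu_1^{-1}(A)}\int_{\sss_1}P_{\nu_1(y)}(E_j)\,\ka_1(x,y)\dd\mu_1(y)\dd\mu_1(x)\\
 &=\int_{\nu_1^{-1}(A)}\nu_1(x)(E_j)\dd\mu_1(x)
 =\int_A u(E_j)\dd\mu_\cc(u).
\end{align*}
These integrals are finite and there are only countably many $j$, so
$\Phi(\mu_{\cc,u})=u$ for $\mu_\cc$-almost every $u$.
Since $(\nu_i)_*\mu_i=\mu_\cc$, it follows from the second identity
in~\eqref{twoPhi} that, for $i=1,2$ and $\mu_i$-almost every $x$,
\[
 \Phi\bigl(\mu_{\cc,\nu_i(x)}\bigr)=\nu_i(x)=\Phi\bigl((\nu_i)_*\mu_{i,x}\bigr).
\]
By Lemma~\ref{l_cox} again, $(\nu_i)_*\mu_{i,x}=\mu_{\cc,\nu_i(x)}$.
Hence $\ka_i\prec\kac$.
\end{proof}

Note that $\kac$ was built from $\ka_1$ alone. It is therefore a coarsening
of every kernel that gives the same random tree as $\ka_1$.

\section{Refinements and iterated degrees}

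Bollob\'as and Riordan~\cite[Theorem 4.1]{BR} proved that finite-type kernels
with a common finite-type refinement have a common coarsening, and left open
whether this implication holds for general kernels. For bounded kernels on
standard Borel spaces it can be deduced from~\cite{GR}.
In fact it always holds.

\begin{corollary}
If $\kar\prec\ka_1$ and $\kar\prec\ka_2$, then there is a kernel $\kac$ with
$\ka_1\prec\kac$ and $\ka_2\prec\kac$.
\end{corollary}

\begin{proof}
By~\eqref{easy} we have $\pi_{\ka_1}=\pi_{\kar}=\pi_{\ka_2}$, so
Theorem~\ref{th_gen} applies.
\end{proof}

Although we have not needed the iterated degree measures, they are easily
recovered. Let $\la_0$ map $\sss$ to a one-point space, and set
$\la_{k+1}(x)=(\la_k)_*\mu_x$ and $\La_k=(\la_k)_*\mu$, giving each space of
finite measures the $\sigma$-field generated by the evaluation maps.
Two kernels are {\em fractionally isomorphic} if they have the same $\La_k$
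for every $k$.

\begin{corollary}\label{c_frac}
Two kernels $\ka_1$ and $\ka_2$ satisfy $\pi_{\ka_1}=\pi_{\ka_2}$ if and only if
they are fractionally isomorphic.
\end{corollary}

\begin{proof}
If $\tau$ satisfies~\eqref{ref}, then by induction $\la_k=\la_k'\circ\tau$
almost everywhere, so $\La_k=\La_k'$. With Theorem~\ref{th_gen},
this proves the `only if' part.

Conversely, let $F_0$ be the constant map whose value is the law of the
one-vertex tree, and define $F_{k+1}(w)=P_u$, where $u=\int F_k\dd w$.
These measurable maps do not depend on the kernel. By induction, the tree formed
by a particle of type $x$ and $k$ generations of its descendants has law
$F_k(\la_k(x))$. Under $\pi_\ka$, the tree cut off at height $k$ thus has law
$\int F_k\dd\La_k$, so the $\La_k$ determine $\pi_\ka$.
\end{proof}

When the degrees $\mu_x(\sss)$ are bounded, Corollary~\ref{c_frac} is the theorem
of Hladk\'y, Hng and Limbach~\cite{HHL}. They also allow kernels that are not
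symmetric. The proofs above cover this case too, since symmetry was used only
to show that $\kac$ is symmetric.

\end{document}
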